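\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\AR}{\mathsf{AR}}
\newcommand{\AEz}{\mathsf{AE}(0)}
\newcommand{\Comp}{\mathsf{Comp}}
\newcommand{\Lip}{\mathsf{Lip}}
\newcommand{\IR}{\mathbb R}
\newcommand{\II}{\mathbb I}
\newcommand{\e}{\varepsilon}
\newcommand{\sht}{\mathrm{ht}}
\newcommand{\Ra}{\Rightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Faces of Cantor cubes and absolute $F$-valued retracts]{Faces of Cantor cubes, $F$-Milutin spaces\\ and absolute $F$-valued retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Banakh and Radul characterized, among the monomorphic functionally continuous functors $F:\Comp\to\Comp$ with a tensor product, those for which all Dugundji compacta are absolute $F$-valued retracts: the space $F(\{0,1\})$ has to contain a path from $F(\{0\})$ to $F(\{1\})$. We give a short proof of their theorem, with all six of its equivalent conditions, by taking a single tensor power of the path. The functor need be neither monomorphic nor continuous. We also replace their recursive construction of Lipschitz functionals on hereditarily paracompact scattered compacta by one min-max formula. It works for every scattered height and has Lipschitz constant $3$, which is best possible.
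\end{abstract}

\maketitle

\section{Introduction}

By a classical lemma of Milutin (see \cite{Pel}), the Cantor set can be mapped onto the interval $\II=[0,1]$ in such a way that the fibers carry probability measures depending continuously on the point of $\II$. Ditor \cite{Dit} proved that every compact Hausdorff space is such an image of a zero-dimensional compact space. He deduced that for spaces of the class $\AEz$ the domain can be taken to be a Cantor cube $\{0,1\}^\Lambda$. Here a compact space $X$ belongs to $\AEz$ if every continuous map into $X$ from a closed subset of a zero-dimensional compact space extends continuously to the whole space.

This class also has a description in terms of operators. Following Pe\l czy\'nski \cite{Pel}, a compact space $X$ is called {\em Dugundji} if for every compact $Y\supset X$ there is a positive linear extension operator $C(X)\to C(Y)$ that preserves constants.

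\begin{theorem}[Haydon \cite{Hay}]
The Dugundji compact spaces are exactly the spaces of the class $\AEz$.
\end{theorem}

We quote this theorem only to explain the terminology; it is not used in the proofs.

Banakh and Radul \cite{BR} studied what happens when probability measures are replaced by another functor $F$ in the category $\Comp$ of compact Hausdorff spaces. Their main theorem \cite[Theorem 3.9]{BR} concerns monomorphic functionally continuous functors with a tensor product. It says that the $F$-analogs of Milutin's lemma and of the existence of extension operators for all $X\in\AEz$ are both equivalent to the existence of a certain path in $F(\{0,1\})$. Their proof goes through four stages. Functional continuity turns the path into an interpolation map $X\times X\times\II\to FX$. This map is applied to a sequence of overlapping dyadic covers of $\II$, whose fiber product is recognized as the Cantor set by Brouwer's theorem. The result is then carried from $\II$ to Tychonoff cubes, and finally from cubes to the class $\AEz$.

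In Section~\ref{s2} we prove the theorem in one step, for an arbitrary functor with a tensor product. Each point $x$ of a compact space determines a face $K_x$ of a Cantor cube, and distinct points determine disjoint faces. A tensor power of the path gives an element supported by $K_x$, and it remains to extend over the cube the map collapsing each $K_x$ to $x$. The only tools are the Urysohn and Tietze theorems.

The ingredients have predecessors. The union of the faces $K_x$ is a fiber product of two-element closed covers. Fiber products of covers, equipped with products of measures, are a standard source of Milutin maps; see \cite{AT} for probability measures and \cite{Zar}, \cite{BZ} for idempotent and max-min measures. The use of the $\AEz$ property to pass to a Cantor cube occurs in \cite{Dit} and \cite[Proposition 3.7]{BR}. What shortens the proof is that the tensor product is formed in the ambient cube, from copies of $F(\{0,1\})$, so that $F$ is never applied to the covers or to their fiber product.

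Section~\ref{s3} is independent of Section~\ref{s2} and simplifies the other long argument of \cite{BR}, which concerns Lipschitz functionals on scattered compacta.

\section{Absolute $F$-valued retracts for functors with a tensor product}\label{s2}

Throughout, compact spaces are Hausdorff, maps between them are continuous, and $D=\{0,1\}$. Let $F:\Comp\to\Comp$ be a functor. For a closed subset $A$ of a compact space $X$, with inclusion map $i:A\to X$, put
$$F(A;X)=Fi(FA)\subset FX.$$
(In \cite{BR} the relation $a\in F(A;X)$ is written as $a\in FA\subset FX$.) If $f:X\to Y$ is a map and $B\subset Y$ is closed, then
\begin{equation}\label{image}\tag{A}
f(A)\subset B\quad\text{implies}\quad Ff\big(F(A;X)\big)\subset F(B;Y),
\end{equation}
because $f\circ i$ factors through the inclusion of $B$ into $Y$. In particular, $F(A;X)$ increases with $A$.

\begin{definition}[\cite{BR}]
A compact space $X$ is called
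\begin{itemize}
\item an {\em absolute $F$-valued retract} if each compact space $Y\supset X$ admits a map $r:Y\to FX$ with $r(x)\in F(\{x\};X)$ for all $x\in X$;
\item an {\em absolute $F$-Milutin space} if there are a Cantor cube $K$, a surjective map $g:K\to X$ and a map $s:X\to FK$ with $s(x)\in F(g^{-1}(x);K)$ for all $x\in X$.
\end{itemize}
The class of absolute $F$-valued retracts is denoted by $\AR[F]$.
\end{definition}

A {\em tensor product} for $F$ assigns to each family $(X_\alpha)$ of compact spaces a map $\otimes:\prod_\alpha FX_\alpha\to F(\prod_\alpha X_\alpha)$ so that
$$\textstyle \otimes\circ\prod_\alpha Ff_\alpha=F\big(\prod_\alpha f_\alpha\big)\circ\otimes$$
for all maps $f_\alpha:X_\alpha\to Y_\alpha$. The definition in \cite{BR} also asks for compatibility with the coordinate projections, which we shall not need. Applying this identity to the inclusions of closed sets $A_\alpha\subset X_\alpha$, we get
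\begin{equation}\label{tensor}\tag{B}
\textstyle \otimes\big(\prod_\alpha F(A_\alpha;X_\alpha)\big)\subset F\big(\prod_\alpha A_\alpha;\prod_\alpha X_\alpha\big).
\end{equation}

The next proposition contains the whole construction.

\begin{proposition}\label{faces}
Let $F:\Comp\to\Comp$ be a functor with a tensor product, and suppose that there is a path $\gamma:\II\to FD$ with $\gamma(0)\in F(\{0\};D)$ and $\gamma(1)\in F(\{1\};D)$. Then every $X\in\AEz$ is an absolute $F$-Milutin space and an absolute $F$-valued retract.
\end{proposition}

\begin{proof}
Reparametrize $\gamma$ so that it is constant on $[0,\frac13]$ and on $[\frac23,1]$. For $t\in\II$ the set
$$D_t=\{i\in D:|i-t|\le\tfrac23\}$$
equals $\{0\}$ if $t<\frac13$, equals $\{1\}$ if $t>\frac23$, and equals $D$ otherwise. Hence $\gamma(t)\in F(D_t;D)$ for all $t$.

Fix a compact space $Y\supset X$. Let $\Lambda$ be the set of all maps $f:Y\to\II$, and let $K=D^\Lambda$. For $y\in Y$ put
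$$K_y=\prod_{f\in\Lambda}D_{f(y)}\subset K
\qquad\text{and}\qquad
s(y)=\bigotimes_{f\in\Lambda}\gamma(f(y))\in FK.$$
The function $s:Y\to FK$ is continuous, being the composition of $\otimes$ with the diagonal of the maps $\gamma\circ f$. By \eqref{tensor}, $s(y)\in F(K_y;K)$.

The faces $K_y$ are non-empty. They are pairwise disjoint, since for $y\ne y'$ Urysohn's Lemma gives $f\in\Lambda$ with $f(y)=0$ and $f(y')=1$. The set
$$G=\{(c,x)\in K\times X:c\in K_x\}=\bigcap_{f\in\Lambda}\{(c,x)\in K\times X:|c_f-f(x)|\le\tfrac23\}$$
is compact, and by disjointness its projection to $K$ is injective, hence a homeomorphism onto a closed set $Z\subset K$. Thus $G$ is the graph of a continuous map $Z\to X$, which sends each $K_x$ to $x$. As $X\in\AEz$, it extends to a map $g:K\to X$.

For every $x\in X$ we have $\emptyset\ne K_x\subset g^{-1}(x)$. So $g$ is surjective, and \eqref{image} gives
$$s(x)\in F(g^{-1}(x);K)\qquad\text{and}\qquad Fg(s(x))\in F(\{x\};X).$$
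The first relation shows that $X$ is an absolute $F$-Milutin space. The second shows that $r=Fg\circ s:Y\to FX$ is the map required of an absolute $F$-valued retract.
\end{proof}

For monomorphic functionally continuous functors, the following statement is Theorem 3.9 of \cite{BR}.

\begin{theorem}\label{main}
For any functor $F:\Comp\to\Comp$ with a tensor product, the following are equivalent:
\begin{enumerate}
\item $\II$ is an absolute $F$-Milutin space;
\item all Tychonoff cubes are absolute $F$-Milutin spaces;
\item $\AEz\subset\AR[F]$;
\item $D\in\AR[F]$;
\item some path in $FD$ joins a point of $F(\{0\};D)$ to a point of $F(\{1\};D)$;
\item for some $a\in F(\{0\})$ a path in $FD$ joins $Fi_0(a)$ to $Fi_1(a)$, where $i_0,i_1:\{0\}\to D$ are the maps with values $0$ and $1$, respectively.
\end{enumerate}
\end{theorem}

\begin{proof}
Tychonoff cubes belong to $\AEz$ by Tietze's Theorem. So does $D$, because disjoint closed subsets of a zero-dimensional compact space can be separated by a clopen set. Hence $(5)\Ra(2)$ and $(5)\Ra(3)$ follow from Proposition~\ref{faces}, while $(2)\Ra(1)$, $(3)\Ra(4)$ and $(6)\Ra(5)$ are immediate. For $(4)\Ra(5)$ apply the definition to the embedding $D\subset\II$. Two implications remain.
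\smallskip

$(1)\Ra(5)$ Let $g:K\to\II$ and $s:\II\to FK$ be as in the definition of an absolute $F$-Milutin space. Choose a map $h:K\to D$ equal to $0$ on $g^{-1}(0)$ and to $1$ on $g^{-1}(1)$. By \eqref{image}, the path $Fh\circ s$ satisfies (5).
\smallskip

$(5)\Ra(6)$ Here we argue as in \cite{BR}. Let $\gamma$ be a path from $Fi_0(a)$ to $b\in F(\{1\};D)$, and let $q:D\to D$ be the constant map with value $1$. Since $q\circ i_0=i_1$ and $q$ is the identity on $\{1\}$, the path $Fq\circ\gamma$ runs from $Fi_1(a)$ to $Fq(b)=b$. Follow $\gamma$ and then the reverse of $Fq\circ\gamma$.
\end{proof}

\begin{remark}
The proof shows why two hypotheses of \cite{BR} disappear. The formula for $s$ contains no term $Ff$ with a varying map $f$, so functional continuity is not needed. The map $s$ is never lifted from $FK$ to $FZ$, so $F$ need not preserve embeddings.
\end{remark}

\section{Absolute $F$-valued retracts for functors of Lipschitz functionals}\label{s3}

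For a non-empty compact space $X$ and $k\ge1$, let $\Lip_k(X)\subset\IR^{C(X)}$ consist of the functionals $\mu$ that preserve constants and satisfy $|\mu(\varphi)-\mu(\psi)|\le k\|\varphi-\psi\|$ for all $\varphi,\psi\in C(X)$. Let $L_k(X)$ consist of those $\mu\in\Lip_k(X)$ for which, in addition,
$$\min\varphi\le\mu(\varphi)\le\max\varphi\qquad\text{and}\qquad\mu(a\varphi+b)=a\mu(\varphi)+b$$
for all $\varphi\in C(X)$ and $a,b\in\IR$. Both spaces are compact in the product topology, and both constructions are functors: a map $f$ sends $\mu$ to the functional $\varphi\mapsto\mu(\varphi\circ f)$. For either functor $F$, the set $F(\{x\};X)$ consists of the Dirac measure $\delta_x$ alone.

Let $X$ be a non-empty scattered compact space, with derived sets $X^{(\alpha)}$. Its {\em scattered height} $\sht(X)$ is the least ordinal $\alpha$ for which $X^{(\alpha)}$ is finite; this finite set is non-empty by compactness. Theorems 4.6 and 4.7 of \cite{BR} say that if $X$ is hereditarily paracompact and $n=\sht(X)$ is finite, then $X\in\AR[L_k]$ for $k=2^{n+2}-1$, and even for $k=2^{n+1}-1$ when $|X^{(n)}|=1$. These constants are at least $3$, except in the trivial case of a singleton. We shall show that $k=3$ always suffices.

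Identify the points of $D^\Gamma$ with subsets of $\Gamma$, and write $xy$ for $x\cap y$. A non-empty closed set $H\subset D^\Gamma$ will be called {\em adequate} if every subset of a member of $H$ belongs to $H$. This is Talagrand's notion \cite{Tal}, except that $H$ is not required to contain all singletons.

\begin{proposition}\label{minmax}
Every retract of an adequate compact space belongs to $\AR[L_3]$.
\end{proposition}

\begin{proof}
Let $H\subset D^\Gamma$ be adequate. For $\varphi\in C(H)$ and $y\in D^\Gamma$ put
$$v(\varphi)(y)=\min_{x\in H}\,\max_{z\in H}\,\big[\varphi(xy)+\varphi(zy)-\varphi(xzy)\big].$$
The bracket is a continuous function on the compact space $H\times H\times D^\Gamma$, so $v(\varphi)\in C(D^\Gamma)$. Clearly $v$ is $3$-Lipschitz, and $v(a\varphi+b)=av(\varphi)+b$ for $a\ge0$ and $b\in\IR$. The bracket equals $\varphi(xy)$ for $z=x$ and equals $\varphi(zy)$ for $x=\emptyset$, whence $\min\varphi\le v(\varphi)\le\max\varphi$. If $y\in H$, then the bracket equals $\varphi(y)$ both for $z=y$ and for $x=y$, whence $v(\varphi)(y)=\varphi(y)$. The operator
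$$u(\varphi)=\tfrac12\big(v(\varphi)-v(-\varphi)\big)$$
has all these properties, and satisfies $u(a\varphi+b)=au(\varphi)+b$ for negative $a$ as well.

Now let $\rho:H\to X$ be a retraction and let $Y$ be a compact space containing $X$. By Tietze's Theorem the inclusion $X\to D^\Gamma$ extends to a map $p:Y\to\II^\Gamma$. Let $m_y$ be the product of the measures $(1-p_\alpha(y))\delta_0+p_\alpha(y)\delta_1$, $\alpha\in\Gamma$, on $D^\Gamma$. For $\psi\in C(D^\Gamma)$ the integral $\int\psi\,dm_y$ is continuous in $y$. Indeed, it is a polynomial in the $p_\alpha(y)$ when $\psi$ depends on finitely many coordinates, and such functions are dense. Therefore
$$r(y)(\varphi)=\int u(\varphi\circ\rho)\,dm_y,\qquad\varphi\in C(X),$$
defines a continuous map $r:Y\to L_3(X)$. For $x\in X$ we have $m_x=\delta_x$, and so $r(x)(\varphi)=\varphi(\rho(x))=\varphi(x)$.
\end{proof}

The decomposition used in the next proof comes from Banakh and Leiderman \cite{BL} and is also used in \cite{BR}. Our induction involves no functionals, so no constant accumulates along it.

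\begin{theorem}\label{scattered}
Every non-empty hereditarily paracompact scattered compact space $X$ is homeomorphic to a retract of an adequate compact space. Consequently, $X\in\AR[L_3]$.
\end{theorem}

\begin{proof}
We use induction on the pair $(\sht(X),|X^{(\sht(X))}|)$, ordered lexicographically. Pick a point $*\in X^{(\sht(X))}$. The space $X\setminus\{*\}$ is locally compact and paracompact, hence a topological sum of Lindel\"of spaces \cite[5.1.27]{Eng}. Since scattered compacta are zero-dimensional, each summand is a countable union of compact open sets. Making these sets disjoint, we partition $X\setminus\{*\}$ into non-empty compact open sets $X_i$, $i\in J$ (with $J=\emptyset$ if $X$ is a singleton).

As $X_i^{(\alpha)}=X_i\cap X^{(\alpha)}$ for all $\alpha$ and $*\notin X_i$, the inductive hypothesis applies to each $X_i$. So we may assume that there are adequate sets $H_i\subset D^{\Gamma_i}$ and retractions $\rho_i:H_i\to X_i$, the sets $\Gamma_i$ being disjoint from each other and from $J$. Let $\Gamma$ be the union of the blocks $\{i\}\cup\Gamma_i$. Let $H$ consist of all $a\subset\Gamma$ that meet at most one block and satisfy $a\cap\Gamma_i\in H_i$ for every $i$. This set is adequate. Define $e:X\to H$ and $\rho:H\to X$ by
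$$e(x)=\begin{cases}\{i\}\cup x&\text{if }x\in X_i,\\ \emptyset&\text{if }x=*,\end{cases}
\qquad
\rho(a)=\begin{cases}\rho_i(a\cap\Gamma_i)&\text{if }a\cap J=\{i\},\\ {*}&\text{if }a\cap J=\emptyset.\end{cases}$$
Then $\rho\circ e$ is the identity. Each coordinate of $e$ is continuous on one clopen set $X_i$ and vanishes outside it, so $e$ is continuous. The function $\rho$ is continuous on each clopen set $\rho^{-1}(X_i)=\{a\in H:i\in a\}$. It is continuous at the remaining points because every neighborhood of $*$ contains all but finitely many $X_i$. This completes the induction, and Proposition~\ref{minmax} gives the last assertion.
\end{proof}

To see that the constant is sharp, we recall the characterization due to Shirokov and \v S\v cepin (quoted in \cite[\S3]{BR}). A compact space $X$ is openly generated if and only if, for every compact $Y\supset X$, one can assign to each open $U\subset X$ an open set $\widetilde U\subset Y$ with $\widetilde U\cap X=U$ so that disjoint sets go to disjoint sets. The next theorem is proved for $k<2$ in \cite[Corollary 4.4]{BR}, and we only change the test functions in that argument. The threshold $3$ is familiar from van Douwen's work \cite{vD} on linear extension operators.

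\begin{theorem}\label{sharp}
For $1\le k<3$, every $X\in\AR[\Lip_k]$ is openly generated.
\end{theorem}

\begin{proof}
Given a compact space $Y\supset X$, take a map $r:Y\to\Lip_k(X)$ with $r(x)=\delta_x$ for $x\in X$, and put $\e=(3-k)/2\in(0,1]$. For an open set $U\subset X$, let $\widetilde U$ consist of all $y\in Y$ such that
$$r(y)(2f)>2-\e\qquad\text{and}\qquad r(y)(1-2f)<-1+\e$$
for some map $f:X\to\II$ vanishing outside $U$. This set is open, and $\widetilde U\cap X=U$ by Urysohn's Lemma. Suppose that $U\cap V=\emptyset$ and that functions $f$ and $g$ witness $y\in\widetilde U$ and $y\in\widetilde V$. Then $0\le f+g\le1$, so $\|2f-(1-2g)\|\le1$. But $r(y)(2f)-r(y)(1-2g)>3-2\e=k$, which is impossible for a $k$-Lipschitz functional.
\end{proof}

The following corollary gives a negative answer to Problem 5.2 of \cite{BR}, which concerns the case $k=2$.

\begin{corollary}
The one-point compactification of an uncountable discrete space belongs to $\AR[\Lip_k]$ if and only if $k\ge3$.
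\end{corollary}

\begin{proof}
For $k\ge3$ use Theorem~\ref{scattered}. If the space belonged to $\AR[\Lip_k]$ with $k<3$, we could apply the preceding proof to its isolated points, taking a Tychonoff cube for $Y$. This would give uncountably many disjoint non-empty open subsets of the cube, which has countable cellularity.
\end{proof}

\section{An Open Problem}

The spaces in Theorem~\ref{scattered} are Eberlein compact \cite{BL}. We do not know whether its conclusion holds throughout this larger class.

\begin{problem}
Does every non-empty Eberlein compact space belong to $\AR[L_3]$?
\end{problem}

\end{document}
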